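\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\YD}{\mathcal{YD}}

\begin{document}
\title[Tame graded basic Hopf algebras]{A Short Proof of the Classification of Tame Graded Basic Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Liu classified the tame radically graded basic Hopf algebras over an algebraically closed field of characteristic $0$. We prove their theorem by a dimension count and a two-term formula for the coproduct. No classification of tame local algebras or of Nichols algebras is used.
\end{abstract}
\maketitle

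\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $0$. Modules are finite dimensional. A Hopf algebra is called \emph{basic} if it is finite dimensional and its simple modules are one-dimensional. For braided Hopf algebras we follow \cite{AS}.

Drozd \cite{Drozd} divided finite dimensional algebras into those of finite, tame and wild type. The basic Hopf algebras of finite type were found by Liu and Li \cite{LL}. In the tame case one first considers those $H$ which are \emph{radically graded}, that is, isomorphic as Hopf algebras to $\bigoplus_n J^n/J^{n+1}$, where $J$ is the radical. Such an $H$ is the bosonization $R\times(kG)^*$ of a local algebra $R$ with the dual of a finite group algebra. Using Ringel's work on local algebras \cite{Ringel}, Liu \cite{L} showed that for tame $H$ the algebra $R$ lies in one of five families $k\langle x,y\rangle/I$. He asked which of these algebras occur, and with which groups.

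The answer is due to Huang and Liu \cite[Theorems 4.9, 4.16 and 5.2]{HL}. It can be put as follows: \emph{$H$ is tame if and only if
$$H\cong k\langle x,y\rangle/\bigl(x^2,\ y^2,\ (xy)^m+(-q_{12})^m(yx)^m\bigr)\times(kG)^*,$$
where $x,y$ span a Yetter--Drinfeld module with diagonal braiding $(q_{ij})$, $q_{11}=q_{22}=-1$, and $m$ is the order of $q_{12}q_{21}$.} This is Theorem \ref{main} below. Theorems \ref{connected} and \ref{general} derive from it the statements about quivers and blocks in the form given in \cite{HL}.

The proof in \cite{HL} starts from Liu's list and eliminates four of the families. For the remaining one it expands the whole coproduct of $(xy)^m-a(yx)^m$ in a path algebra and decides when certain combinatorial sums vanish. The theorem is an input to the classification of tame graded elementary quasi-Hopf algebras \cite{HLY}. The extension by Yu and Liu \cite{YL} to Hopf algebras with the dual Chevalley property keeps the same plan: first a list of ideals, then a test of its members.

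Our proof needs no list and has two steps. First, counting the parameters in two explicit families of modules shows that $R$ has two generators and that $q_{11}=q_{22}=-1$. Second, this condition determines $R$. Indeed, once $x^2=y^2=0$, deleting an interior letter of an alternating word gives zero. One component of the coproduct of such a word therefore has only two terms, and a $2\times2$ determinant gives both $m$ and the last relation. Apart from elementary algebraic geometry, we quote only the Radford--Majid theorem on bosonization and the two classical facts in Lemma \ref{classical}. The second of these serves only to show that the Hopf algebras found are tame.

The tools come from earlier work. The parameter count for tame algebras is de la Pe\~na's \cite{P}. Its graded form is usually reached through covering theory \cite{DS}; we use Richardson's tangent space argument \cite{Rich} instead. That $R$ needs exactly two generators is in \cite{L}. The local algebra behind Lemma \ref{minus} is one of the wild algebras in \cite{Ringel}. The braided Hopf algebra obtained in Section 4 is a known Nichols algebra of rank two, see \cite{AA}. Testing relations by skew derivations goes back to Nichols \cite{N}, and such derivations are computed on alternating words in \cite{WZZ}. The vanishing of primitive elements with trivial self-braiding is a device of Andruskiewitsch and Schneider \cite{AS}, and Proposition \ref{unique} is a small case of a theorem of Angiono \cite{An}. We prove what we need of these results directly. Our contribution is the short route through them to the classification.

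Section 2 fixes notation. The first step is carried out in Section 3 and the second in Section 4. Section 5 treats the quiver presentation and the blocks.

\section{Preliminaries}

A finite dimensional algebra $A$ is of \emph{finite type} if it has finitely many indecomposable modules up to isomorphism. It is \emph{tame} if it is not of finite type and, for every $d$, there are finitely many $A$-$k[T]$-bimodules $P$, free of finite rank over $k[T]$, such that the modules $P/P(T-\lambda)$, $\lambda\in k$, represent all but finitely many isomorphism classes of indecomposables of dimension $d$.

\begin{lemma}\label{classical}
Let $A=kQ/I$, where $Q$ is a finite quiver and $I$ is an admissible ideal.

\emph{(1) (Nakayama algebras, \cite[Chapter V]{ASS}.)} If at most one arrow starts and at most one arrow ends at each vertex, then $A$ is of finite type.

\emph{(2) (Special biserial algebras, \cite{WW}.)} Suppose that at most two arrows start and at most two end at each vertex. Suppose also that for every arrow $\alpha$ there is at most one arrow $\beta$ with $\beta\alpha\notin I$ and at most one arrow $\gamma$ with $\alpha\gamma\notin I$. Then $A$ is tame or of finite type.
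\end{lemma}

Let $G$ be a finite group with identity $e$, and let $\{v_g\}$ be the basis of $(kG)^*$ dual to $G$. Write $\YD_G$ for the category of Yetter--Drinfeld modules over $(kG)^*$. An object is a space $V=\bigoplus_{w\in G}V_w$ with a right action of $G$ such that $V_w\cdot g=V_{g^{-1}wg}$. The elements of $V_w$ are said to have \emph{weight} $w$. The braiding is
$$c(\xi\otimes\eta)=\eta\otimes\xi\cdot w\qquad(\eta\in V_w).$$
The tensor algebra $F=\bigoplus_n F(n)$ of $V$ is a graded Hopf algebra in $\YD_G$ in which $V$ is primitive. A \emph{pre-Nichols algebra} of $V$ is a quotient $R=F/I$ by a graded Hopf ideal in $\YD_G$ with $I(0)=I(1)=0$. Its bosonization $R\times(kG)^*$ is an ordinary Hopf algebra on the space $R\otimes(kG)^*$. It contains $R$ as a subalgebra and $(kG)^*$ as a Hopf subalgebra, and
\begin{equation}\label{bos}
\xi v_g=v_{wg}\xi,\qquad \Delta(\xi)=\xi\otimes1+\sum_{g\in G}v_g\otimes\xi\cdot g\qquad(\xi\in V_w).
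\end{equation}

\begin{lemma}\label{radford}
The radically graded basic Hopf algebras are exactly the bosonizations $R\times(kG)^*$ of finite dimensional pre-Nichols algebras.
\end{lemma}
\begin{proof}
Let $H=\bigoplus_n H(n)$ be radically graded and basic. Then $H(0)$ is a commutative semisimple Hopf algebra, so $H(0)=(kG)^*$ for a finite group $G$. The Radford--Majid theorem \cite{Radford,Majid}, applied to the Hopf projection $H\to H(0)$, gives $H=R\times(kG)^*$ for a graded Hopf algebra $R$ in $\YD_G$ with $R(0)=k$. The space $V=R(1)$ is primitive for reasons of degree. Since $H(1)=VH(0)=H(0)V$, we have $H(n)=H(1)^n=V^nH(0)$, and so $R(n)=V^n$.

Conversely, the ideal of $R\times(kG)^*$ generated by $V$ is nilpotent with quotient $(kG)^*$. Hence it is the radical, and its $n$-th power is the part of degree at least $n$.
\end{proof}

From now on $H=R\times(kG)^*$ and $R=F/I$ are as in this lemma. Choose a basis $x_1,\dots,x_n$ of $V$ with $x_i$ of weight $w_i$, and put $W=(w_1,\dots,w_n)$. By \eqref{bos}, $F\times(kG)^*$ is the path algebra of the quiver with vertices $v_g$ and arrows $x_iv_g\colon v_g\to v_{w_ig}$. This is the covering quiver $\Gamma_G(W)$ of Green and Solberg \cite{GS}, and it is the Gabriel quiver of $H$. Conjugation permutes the entries of $W$, so they generate a normal subgroup $N$ of $G$.

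Suppose that $n=2$. Conjugation by $w_1$ fixes $w_1$, hence also $w_2$. Thus $N$ is abelian and preserves each $V_w$. We may therefore choose the basis $x=x_1$, $y=x_2$ so that $N$ acts on $x_i$ by a character $\chi_i$. Then
$$c(x_i\otimes x_j)=q_{ij}\,x_j\otimes x_i,\qquad q_{ij}=\chi_i(w_j),$$
and the $q_{ij}$ are roots of unity. We always use such a basis when $n=2$.

In $F$ and its graded quotients, let $\Delta_{i,j}$ be the component of the braided coproduct of bidegree $(i,j)$. On elements of degree $l\ge1$ put $\delta=\Delta_{l-1,1}$. Multiplying out $\prod_s(x_{i_s}\otimes1+1\otimes x_{i_s})$ gives
\begin{equation}\label{delta}
\delta(x_{i_1}\cdots x_{i_l})=\sum_{s=1}^{l}\Bigl(\prod_{t>s}q_{i_si_t}\Bigr)\,x_{i_1}\cdots\widehat{x_{i_s}}\cdots x_{i_l}\otimes x_{i_s},
\end{equation}
where the hat marks an omitted letter. Since $I$ is a coideal and $I(1)=0$,
\begin{equation}\label{coideal}
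\delta(I(l))\subset I(l-1)\otimes V.
\end{equation}

\section{Some Dimension Estimates}

Let $\Lambda$ be a group and $M=\bigoplus_{\mu\in\Lambda}M_\mu$ a graded vector space. Let $E_\lambda\subset\End(M)$ consist of the operators of degree $\lambda$, that is, those sending every $M_\mu$ into $M_{\lambda\mu}$. Put
$$d=\dim M,\qquad s=\dim E_e=\sum_\mu(\dim M_\mu)^2,$$
and assume $0<d<\infty$. If an algebra $A$ is generated by $a_1,\dots,a_r$, we identify an $A$-module structure on $M$ with the point of $\End(M)^r$ given by the actions of the $a_i$.

\begin{lemma}\label{count}
Let $Z$ be a closed subset of $E_{\lambda_1}\times\dots\times E_{\lambda_r}$ consisting of $A$-module structures. If $A$ is of finite type, then $\dim Z<s$. If $A$ is tame, then $\dim Z<s+d$.
\end{lemma}
\begin{proof}
Isomorphism classes of module structures are orbits of $GL(M)$ under conjugation. Let $\mathcal O$ be an orbit and $z=(z_i)\in Z\cap\mathcal O$. A tangent vector to $Z\cap\mathcal O$ at $z$ is tangent to $\mathcal O$, so it equals $([f,z_i])_i$ for some $f\in\End(M)$. It also lies in $\prod_iE_{\lambda_i}$. The component of $[f,z_i]$ in $E_{\lambda_i}$ is $[f_e,z_i]$, where $f_e$ is the component of $f$ in $E_e$. So we may take $f\in E_e$. Scalars give the zero vector, and therefore
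$$\dim(Z\cap\mathcal O)<s.$$
If $A$ is of finite type, finitely many orbits cover $Z$, and the first claim follows.

Let $A$ be tame, and regard the exceptional indecomposables as constant one-parameter families. A module of dimension $d$ has at most $d$ indecomposable summands. Taking direct sums of families, we get finitely many morphisms $\varphi\colon k^l\to\End(M)^r$, with $l\le d$, whose images together meet every isomorphism class. For each $\varphi$, the set
$$\{(z,p)\in Z\times k^l: z\text{ is conjugate to }\varphi(p)\}$$
is constructible by Chevalley's theorem. Its fibres over $k^l$ have dimension less than $s$, so its dimension is less than $s+d$. The projections of these finitely many sets cover $Z$.
\end{proof}

We apply this to $H$ as follows. Take a homomorphism $\phi\colon\Lambda\to G$ and elements $\lambda_i$ with $\phi(\lambda_i)=w_i$. Let $v_g$ act on $M$ as the projection onto $\bigoplus_{\phi(\mu)=g}M_\mu$, an operator of degree $e$. By \eqref{bos}, every $R$-module structure on $M$ in which each $x_i$ has degree $\lambda_i$ then becomes an $H$-module structure. So it suffices to construct graded $R$-modules.

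\begin{lemma}\label{two}
If $n\ge2$, then $H$ is not of finite type. If $H$ is tame, then $n=2$.
\end{lemma}
\begin{proof}
Take $\Lambda=G\times\mathbb Z$, with $\phi$ the projection and $\lambda_i=(w_i,1)$. Let $M_{(g,0)}=M_{(g,1)}=k^2$ for all $g$, and let the other components be zero. Any operators $x_i$ of degrees $\lambda_i$ define an $R$-module, because all products $x_ix_j$ vanish. Here $\dim Z=4n|G|$, $s=8|G|$ and $d=4|G|$. By Lemma \ref{count}, finite type forces $n<2$ and tameness forces $n<3$. Finally, if $n\le1$, then $H$ is of finite type by Lemma \ref{classical}(1), hence not tame.
\end{proof}

\begin{lemma}\label{minus}
If $H$ is tame, then $q_{11}=q_{22}=-1$.
\end{lemma}
\begin{proof}
By symmetry it is enough to exclude $q_{22}\ne-1$, so assume this. By \eqref{coideal}, $\delta$ kills $I(2)$. Since $\delta(x_ix_j)=x_i\otimes x_j+q_{ij}x_j\otimes x_i$, the coefficients of $y\otimes y$ and $y\otimes x$ show that
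$$I(2)\subset kx^2+k(xy-q_{12}yx).$$
Hence two operators $x,y$ define an $R$-module whenever $x^2=0$, $xy=q_{12}yx$, and all words of length three vanish.

Take $\Lambda=\mathbb Z^2$, $\phi(i,j)=w_1^iw_2^j$, $\lambda_1=(1,0)$ and $\lambda_2=(0,1)$. For an integer $t\ge1$, let the nonzero components of $M$ have $t$ times the dimensions shown in the following piece of the lattice. Here $x$ acts to the right and $y$ acts upwards.
$$\begin{array}{ccccccc}
2&\to&4&&&&\\
&&\uparrow&&&&\\
&&6&\to&4&&\\
&&\uparrow&&\uparrow&&\\
&&4&\to&6&&\\
&&&&\uparrow&&\\
&&&&4&\to&2\\
&&&&&&\uparrow\\
&&&&&&1
\end{array}$$
There is no path of length three, and there are no two consecutive horizontal arrows. The only paths involving both $x$ and $y$ are the two around the square. Thus the only condition to impose is $xy=q_{12}yx$ on that square, which amounts to $16t^2$ homogeneous equations. The nine arrows carry $(6\cdot24+2\cdot8+2)t^2=162t^2$ matrix entries. So the set $Z$ of solutions satisfies
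$$\dim Z\ge146t^2,\qquad\text{while}\qquad s=145t^2,\quad d=33t.$$
For $t=33$ this contradicts Lemma \ref{count}.
\end{proof}

\section{Classification--the Braided Part}

Let $V\in\YD_G$ be two-dimensional with $q_{11}=q_{22}=-1$. Let $m$ be the order of $q_{12}q_{21}$. Put $a=-q_{12}$ and $b=-q_{21}$, and define
$$u=(xy)^m+a^m(yx)^m,\qquad K=(x^2,\,y^2,\,u)\subset F,\qquad B(V)=F/K.$$

\begin{proposition}\label{exist}
$B(V)$ is a pre-Nichols algebra of $V$, of dimension $4m$. Moreover, $u$ is primitive modulo $(x^2,y^2)$, and
\begin{equation}\label{rec}
K(l)=\{r\in F(l):\delta(r)\in K(l-1)\otimes V\}\qquad(l\ge2).
\end{equation}
\end{proposition}
\begin{proof}
We first work in $\YD_N$, which gives the same braiding. There each of $x^2$, $y^2$, $u$ spans a subobject of $F$. As $q_{11}=q_{22}=-1$, the elements $x^2$ and $y^2$ are primitive. So $D=F/(x^2,y^2)$ is a graded braided Hopf algebra. For $l\ge1$, the space $D(l)$ has as a basis the two alternating words of length $l$:
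$$\alpha_l=xyx\cdots,\qquad\beta_l=yxy\cdots.$$
Deleting an interior letter of such a word creates a square. So only the first and last terms of \eqref{delta} survive in $D$, and for $l\ge1$ we get
\begin{align*}
\delta(\alpha_{2l})&=\alpha_{2l-1}\otimes y-a^l\beta_{2l-1}\otimes x,&
\delta(\alpha_{2l+1})&=(\alpha_{2l}+a^l\beta_{2l})\otimes x,\\
\delta(\beta_{2l})&=\beta_{2l-1}\otimes x-b^l\alpha_{2l-1}\otimes y,&
\delta(\beta_{2l+1})&=(\beta_{2l}+b^l\alpha_{2l})\otimes y.
\end{align*}
Thus $\delta$ is injective in odd degrees, and in degree $2l$ it is given by a $2\times2$ matrix of determinant $1-(ab)^l$. Since $ab$ has order $m$, the map $\delta$ is injective on $D(j)$ for $1\le j<2m$, and its kernel on $D(2m)$ is $ku$.

Let $i,j\ge1$ with $i+j=2m$. By coassociativity,
$$(\id\otimes\delta)\Delta_{i,j}(u)=(\Delta_{i,j-1}\otimes\id)\delta(u)=0.$$
As $\delta$ is injective on $D(j)$, this gives $\Delta_{i,j}(u)=0$. So $u$ is primitive in $D$, and $K$ is a Hopf ideal of $F$ in $\YD_N$.

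In $D$ we have $xu=a^m\alpha_{2m+1}$ and $yu=\beta_{2m+1}$. Hence $B(V)$ agrees with $D$ in degrees below $2m$, equals $D(2m)/ku$ in degree $2m$, and vanishes in higher degrees. It follows that $\dim B(V)=4m$ and that $\delta$ is injective in every positive degree of $B(V)$. The latter statement is \eqref{rec}.

Finally, $\delta$ commutes with the action of $G$ on $F$. So \eqref{rec} shows by induction on $l$ that $K(l)$ is stable under $G$. Thus $K$ is a Hopf ideal in $\YD_G$.
\end{proof}

\begin{proposition}\label{unique}
$B(V)$ is the only finite dimensional pre-Nichols algebra of $V$.
\end{proposition}
\begin{proof}
Let $R=F/I$ be one. By \eqref{coideal}, \eqref{rec} and induction on the degree, $I\subset K$.

For the other inclusion, let $r\in R$ be primitive and homogeneous of positive degree, with $c(r\otimes r)=r\otimes r$. We claim that $r=0$. Otherwise let $l\ge2$ be minimal with $r^l=0$. Then
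$$0=\Delta(r^l)=\sum_{i}\binom li\,r^{l-i}\otimes r^i.$$
The summands have distinct bidegrees, and $l\,r^{l-1}\otimes r\ne0$ in characteristic $0$. This proves the claim.

If $r$ is a combination of words with $i$ letters $x$ and $j$ letters $y$, then
$$c(r\otimes r)=(-1)^{i+j}(q_{12}q_{21})^{ij}\,r\otimes r.$$
The scalar is $1$ for $x^2$, $y^2$ and $u$. So the claim gives $x^2=y^2=0$ in $R$. Then $u$ is primitive in $R$ by Proposition \ref{exist}, and the claim gives $u=0$. Hence $K\subset I$.
\end{proof}

\begin{theorem}\label{main}
The tame radically graded basic Hopf algebras are, up to isomorphism, exactly the Hopf algebras $B(V)\times(kG)^*$, where $G$ is a finite group and $V\in\YD_G$ is two-dimensional with $q_{11}=q_{22}=-1$.
\end{theorem}
\begin{proof}
Let $H=R\times(kG)^*$ be tame. By Lemmas \ref{two} and \ref{minus}, $V$ is as stated. By Proposition \ref{unique}, $R=B(V)$.

Conversely, $B(V)\times(kG)^*$ is a radically graded basic Hopf algebra by Proposition \ref{exist} and Lemma \ref{radford}. In its quiver, one $x$-arrow and one $y$-arrow start at each vertex, and one of each ends there. As $x^2=y^2=0$, Lemma \ref{classical}(2) applies. Finite type is excluded by Lemma \ref{two}.
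\end{proof}

\section{Classification--Connected and General Cases}

We now put Theorem \ref{main} in the form used in \cite{HL}. For $W=(g,h)$, let $X$ and $Y$ be the elements $x$ and $y$ of $k\Gamma_G(W)=F\times(kG)^*$. They are the sums of all arrows of the first and of the second kind. The connected components of $\Gamma_G(W)$ are the cosets of $N$, so $H$ is connected as an algebra exactly when $G=N$. In that case \eqref{bos} becomes
\begin{equation}\label{XY}
\begin{aligned}
\Delta(X)&=X\otimes1+\sum_{t\in G}\chi_1(t)v_t\otimes X,\\
\Delta(Y)&=Y\otimes1+\sum_{t\in G}\chi_2(t)v_t\otimes Y.
\end{aligned}
\end{equation}

\begin{theorem}[{\cite[Theorems 4.9 and 4.16]{HL}}]\label{connected}
Let $H$ be a connected tame radically graded basic Hopf algebra with quiver $\Gamma_G(W)$. Then $W=(g,h)$, the group $G=\langle g,h\rangle$ is abelian, and there are characters $\chi_1,\chi_2$ of $G$ with $\chi_1(g)=\chi_2(h)=-1$ for which the following are isomorphisms of Hopf algebras, the coproduct being \eqref{XY}.

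\emph{(1)} If $g=h$, then $G$ is cyclic of even order and
$$H\cong k\Gamma_G(W)/(X^2,\ Y^2,\ XY+YX).$$

\emph{(2)} If $g\ne h$, put $p_1=\chi_1(h)^{-1}$ and $q_2=\chi_2(g)^{-1}$, and let $m$ be the order of $p_1q_2$. Then
$$H\cong k\Gamma_G(W)/\bigl(X^2,\ Y^2,\ (XY)^m+(-q_2)^m(YX)^m\bigr).$$

Conversely, every such choice of $G,g,h,\chi_1,\chi_2$ defines a connected tame radically graded basic Hopf algebra.
\end{theorem}
\begin{proof}
This is Theorem \ref{main} for $G=N$. If $g=h$, then all $q_{ij}$ equal $\chi_1(g)=\chi_2(g)=-1$. So $g$ has even order, $m=1$ and $u=xy+yx$. If $g\ne h$, then $q_{12}=p_1^{-1}$ and $q_{21}=q_2^{-1}$, and $(p_1q_2)^m=1$ gives $(-q_{12})^m=(-q_2)^m$.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.2]{HL}}]\label{general}
Let $H$ be a tame radically graded basic Hopf algebra with quiver $\Gamma_G(W)$, and let $N=\langle W\rangle$. Let $\pi\colon H\to H_0$ be the projection onto the principal block.

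\emph{(1)} $H_0$ is one of the Hopf algebras of Theorem \ref{connected}, with group $N$, and $\pi$ is a Hopf algebra map.

\emph{(2)} As an algebra, $H$ is the direct sum of $|G/N|$ copies of $H_0$.

\emph{(3)} The coinvariants $H^{\mathrm{co}\,\pi}$ form the central Hopf subalgebra $(k(G/N))^*$, and this extension of Hopf algebras is a crossed product
$$H\cong(k(G/N))^*\#_\sigma H_0.$$
Both the action and the cocycle $\sigma$ can be taken to be trivial.
\end{theorem}
\begin{proof}
The block idempotents of $H$ are $f_{tN}=\sum_{g\in tN}v_g$. They span the Hopf subalgebra $(k(G/N))^*$. Write $H=B(V)\times(kG)^*$. By \eqref{bos}, restriction of functions from $G$ to $N$ induces a Hopf surjection $H\to B(V)\times(kN)^*$. It identifies $H_0=f_NH$ with the target, which proves (1).

For $t\in G$, let $\varepsilon_t\colon H\to k$ be the algebra map with $\varepsilon_t(v_t)=1$, and put $\tau_t=(\varepsilon_t\otimes\id)\Delta$. This is an algebra automorphism of $H$, with inverse $\tau_{t^{-1}}$. It satisfies $\tau_t(v_g)=v_{t^{-1}g}$ and $\Delta\tau_t=(\tau_t\otimes\id)\Delta$. So $\pi\tau_t$ maps the block $f_{tN}H$ isomorphically onto $H_0$ and kills the other blocks. Let $t$ run over a set of coset representatives containing $e$. Then
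$$\Phi\colon H\to(k(G/N))^*\otimes H_0,\qquad\Phi(r)=\sum_tf_{tN}\otimes\pi\tau_t(r),$$
is an isomorphism of algebras, which proves (2). Moreover $\Phi(f_{tN})=f_{tN}\otimes1$, $(\varepsilon\otimes\id)\Phi=\pi$, and
$$(\Phi\otimes\pi)\Delta=(\id\otimes\Delta)\Phi.$$
Thus $\Phi$ is an isomorphism of right $H_0$-comodule algebras onto the trivial crossed product. It carries $H^{\mathrm{co}\,\pi}$ onto $(k(G/N))^*\otimes1$. This proves (3).
\end{proof}

\begin{remark}
(1) In \cite{HL} the crossed product is obtained from Schneider's normal basis theorem, and it is a Hopf algebra through the coproduct transported from $H$. The same reading applies here, and \eqref{bos} gives this coproduct explicitly. It need not be the tensor product coproduct. For example, let $G$ be the quaternion group and let $V$ be its two-dimensional simple module, with weight the central involution. Then $H$ is not pointed, whereas the coalgebra $(k(G/N))^*\otimes H_0$ is.

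(2) Theorem \ref{main} also says which groups occur. Sorting by the action of $G$ on $\{w_1,w_2\}$, the pairs $(G,V)$ are the following.
\begin{itemize}
\item[(a)] $w_1=w_2$ is central, and $V$ is a two-dimensional representation of $G$ on which $w_1$ acts as $-1$.
\item[(b)] $w_1\ne w_2$ are central, and $V$ is the sum of two linear characters $\chi_1,\chi_2$ of $G$ with $\chi_i(w_i)=-1$.
\item[(c)] $w_1\neq w_2$ form a conjugacy class, and $V$ is induced from a linear character $\chi$ of the centralizer of $w_1$ with $\chi(w_1)=-1$.
\end{itemize}
Any two roots of unity arise as $q_{12},q_{21}$ in (b), with $G$ a product of two cyclic groups. Hence the local algebras that occur are exactly
$$k\langle x,y\rangle/\bigl(x^2,\ y^2,\ (xy)^m-\zeta(yx)^m\bigr),$$
with $m\ge1$ and $\zeta$ a root of unity.
\end{remark}

\end{document}
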